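# Affine exchange graphs of rank 3 from a single glide reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson and Lampe proved that the exchange graph of a mutation-finite affine quiver of rank 3 with real weights is finite modulo a lattice of rank $\varphi(d)/2$ or $\varphi(d)$. We give a short, self-contained proof, based on the fact that every seed is a factorisation of one fixed glide reflection. The proof treats odd and even $d$ together and shows that the rank is always $\varphi(d)/2$.

## 1. Introduction

Felikson and Tumarkin [FT] realised mutations of mutation-acyclic rank 3 quivers with real weights by partial reflections. In the mutation-finite affine case, a seed is a Euclidean triangle, possibly with two parallel sides, together with a quiver on its sides. Its angles are rational multiples of $\pi$. Let $d$ be the least common denominator of these rational numbers.

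**Known results.** The main theorem of Felikson and Lampe [FL, Theorem B] says that a lattice $L$ of translations acts on the exchange graph with finite quotient. The rank of $L$ is $\varphi(d)/2$ for odd $d$, and is $\varphi(d)/2$ or $\varphi(d)$ for even $d$. I know of no proof other than theirs. All comparisons below are with the arXiv text [FL]; I have not compared the full text of the journal version [FL2]. Their separate theorem on finite type is not considered here.

We prove the following. The definitions are recalled in Section 2.

> **Theorem.** Let $\Gamma$ be the exchange graph of a mutation-finite affine seed of rank 3 with denominator $d$. The translation group $L$ acts on $\Gamma$, freely on vertices, and $\Gamma/L$ is finite. Moreover, $L\cong\mathbb Z^{\varphi(d)/2}$.

**What is new.** The exact rank for even $d$ is stronger than the statement in [FL]. Each of the four parts of their proof is also replaced by a more elementary argument.

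| Step | In [FL] | Here |
|---|---|---|
| Finite quotient | Induction on feet of altitudes, a conserved length, an analysis of orientations | The product of the three reflections is invariant |
| Seeds with parallel sides exist | The classification in [FT] | Euclid's algorithm |
| Upper bound on the rank | A lattice of side lengths, with odd and even $d$ treated separately | The reflections have coefficients in $\mathbb Z[e^{2\pi i/d}]$ |
| Lower bound on the rank | A Verlinde formula and Dedekind's group determinant | Euler's series for $1/\sin^2$, and $\sum_{m\ge2}m^{-2}<1$ |

No result of [FL] or [FT] is used. The proof occupies Sections 3–6. Section 7 recovers the accompanying results of [FL] and answers their question "Does $R=L$?" in the negative.

**Credit.** The idea of ordering a seed so that its reflections multiply to a fixed Coxeter element comes from the integer theory, where it appears in Speyer and Thomas [ST, Theorem 1.4]. Two ideas are kept from [FL]: seeds with parallel sides produce translations, and $1/\sin^2(\pi/d)$ dominates its Galois conjugates. Lemma 4 is a special case of a theorem of Okada [O]; we prove it directly.

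## 2. Definitions

We use the setting of [FL], written in terms of affine functions.

Let $V$ be the space of affine functions on the Euclidean plane, with the form $(v,w)=2\,\nabla v\cdot\nabla w$. A *root* is a function $v\in V$ with $|\nabla v|=1$. It represents the half-plane $\{v>0\}$. The reflection in the line $\{v=0\}$ is $r_v(p)=p-2v(p)\nabla v$. Isometries act on $V$ by $fw=w\circ f^{-1}$, so
$$r_vw=w-(w,v)v .$$

A *seed* consists of a basis $(v_1,v_2,v_3)$ of roots and a skew-symmetric matrix $B$ with $|b_{ij}|=|(v_i,v_j)|$ for $i\neq j$. Seeds are taken up to simultaneous renumbering. We write $r_i=r_{v_i}$ and call the line $\{v_i=0\}$ *side $i$*.

Each root has a sign $\varepsilon(v)=-\varepsilon(-v)\in\{\pm1\}$, specified below. The *mutation* $\mu_k$ replaces $v_k$ by $-v_k$, replaces $v_i$ by $r_kv_i$ whenever $\varepsilon(v_k)b_{ki}>0$, and keeps the other roots. The new matrix has $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and otherwise
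$$b'_{ij}=b_{ij}+\tfrac12\big(b_{ik}|b_{kj}|+|b_{ik}|b_{kj}\big).$$

**The initial seed.** Affine mutation classes are mutation-acyclic by definition, so we start from an acyclic seed $S_0$. This is a non-obtuse triangle $\{v_1,v_2,v_3>0\}$, numbered so that $b_{ij}\ge0$ for $i<j$. Thus side 1 is a source and side 3 is a sink. Let $\alpha$ be the angle between sides 1 and 2, $\beta$ the angle between sides 1 and 3, and $\gamma$ the angle between sides 2 and 3. We allow any such triangle with $\alpha/\pi,\beta/\pi,\gamma/\pi$ rational. Their least common denominator $d$ is at least $3$.

**Signs.** As in [FL, §3.2 and §7.1], signs are given by a reference point at infinity on the *belt line*. This is the line through the feet $H_1,H_3$ of the altitudes on sides 1 and 3 of $S_0$, directed from $H_1$ to $H_3$. If $\beta=\pi/2$, it is the limiting position of this line.

Choose Cartesian coordinates $(x,y)$ with the belt line as the directed $x$-axis, and write $\partial=\partial/\partial x$. Then
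$$\varepsilon(v)=\operatorname{sign}(\partial v)\qquad\text{whenever }\partial v\ne0 .$$
Our proof works for every choice of signs on the roots with $\partial v=0$.

**The graph and the group.** The *exchange graph* $\Gamma$ has as vertices the seeds obtained from $S_0$ by mutations, and as edges the single mutations. For $t\in\mathbb R$, let $S+t$ be the translate of a seed $S$ by $(t,0)$. It has roots $v_i-t\,\partial v_i$ and the same matrix. Put
$$L=\{t\in\mathbb R: S_0+t\in\Gamma\}.$$

Horizontal translations preserve $\partial v$ and fix each root with $\partial v=0$. So they preserve signs and commute with mutations. Since $\Gamma$ is a mutation class, $\Gamma+t$ either equals $\Gamma$ or is disjoint from it. Therefore $L$ is a group of automorphisms of $\Gamma$, and
$$S\in\Gamma\ \text{ and }\ S+t\in\Gamma\quad\Longrightarrow\quad t\in L. \tag{1}$$
The action on vertices is free, because a translation fixing a seed permutes the finite, nonempty set of intersection points of its sides.

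## 3. A normal form for seeds

Call an ordered seed *standard, with angles* $(\alpha,\beta,\gamma)$, if $\alpha+\beta+\gamma=\pi$ and the following hold.

- **(S1)** $\alpha,\gamma\in[0,\pi/2]$, and modulo $\pi$ they generate the group $\frac{\pi}{d}\mathbb Z/\pi\mathbb Z$.
- **(S2)** $b_{ij}=-(v_i,v_j)$ for $i<j$, and $(b_{12},b_{13},b_{23})=(2\cos\alpha,\,2\cos\beta,\,2\cos\gamma)$.
- **(S3)** $(\partial v_1,\partial v_2,\partial v_3)=(\sin\gamma,\ \sin(\alpha-\gamma),\ -\sin\alpha)$.
- **(S4)** $v_1$ is positive and $v_3$ is negative.

Since $d\ge3$, condition (S1) implies $0<\beta<\pi$.

The seed $S_0$ is standard. Conditions (S1) and (S2) hold by definition, and (S4) will follow from (S3). To check (S3), we may assume $\beta<\pi/2$ by continuity. Let $A,P,C$ be the vertices with angles $\alpha,\beta,\gamma$. Then $|PH_1|=|PC|\cos\beta$ and $|PH_3|=|PA|\cos\beta$, so the triangle $PH_1H_3$ is similar to $PCA$. Hence the belt line enters through side 1 at angle $\gamma$ and leaves through side 3 at angle $\alpha$. This gives $\partial v_1=\sin\gamma$ and $\partial v_3=-\sin\alpha$. The inward unit normals of a triangle, weighted by the side lengths, sum to zero. By the law of sines,
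$$\partial v_2=\frac{\sin^2\alpha-\sin^2\gamma}{\sin\beta}=\sin(\alpha-\gamma).$$

**Lemma 1.** *Every mutation of a standard seed is standard when ordered as in the following table, and the product $r_1r_2r_3$ is unchanged.*

| Row | Mutation | Case | New ordered roots | New angles |
|---|---|---|---|---|
| (a) | $\mu_2$ | $v_2$ positive | $(v_1,\ r_2v_3,\ -v_2)$ | $(\alpha-\gamma,\ \pi-\alpha,\ \gamma)$ |
| (b) | $\mu_1$ | $\beta\ge\pi/2$ | $(r_1v_2,\ -v_1,\ v_3)$ | $(\alpha,\ \beta-\alpha,\ \pi-\beta)$ |
| (c) | $\mu_1$ | $\beta\le\pi/2$ | $(r_1v_2,\ r_1v_3,\ -v_1)$ | $(\gamma,\ \alpha,\ \beta)$ |
| (a′) | $\mu_2$ | $v_2$ negative | $(-v_2,\ r_2v_1,\ v_3)$ | $(\alpha,\ \pi-\gamma,\ \gamma-\alpha)$ |
| (b′) | $\mu_3$ | $\beta\ge\pi/2$ | $(v_1,\ -v_3,\ r_3v_2)$ | $(\pi-\beta,\ \beta-\gamma,\ \gamma)$ |
| (c′) | $\mu_3$ | $\beta\le\pi/2$ | $(-v_3,\ r_3v_1,\ r_3v_2)$ | $(\beta,\ \gamma,\ \alpha)$ |

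*Proof.* Reversing the order of the roots while negating $B$, $\varepsilon$ and the coordinate $x$ preserves the mutation rule and standardness. This symmetry exchanges primed and unprimed rows, so we only treat (a), (b) and (c).

The new roots are read off from the mutation rule, since $v_1$ is positive, $b_{12},b_{23}\ge0$, and $b_{13}=2\cos\beta$. (If $b_{ki}=0$, then $r_kv_i=v_i$.) The new products are
$$r_1(r_2r_3r_2)r_2,\qquad (r_1r_2r_1)r_1r_3,\qquad (r_1r_2r_1)(r_1r_3r_1)r_1,$$
and each equals $r_1r_2r_3$. It remains to check the four conditions.

(S1) The pair $(\alpha,\gamma)$ becomes $(\alpha-\gamma,\gamma)$, $(\alpha,\alpha+\gamma)$ or $(\gamma,\beta)$. Each generates the same group modulo $\pi$. The case hypotheses keep both entries in $[0,\pi/2]$. In (a) this is because positivity of $v_2$ gives $\sin(\alpha-\gamma)\ge0$.

(S2) We index entries by the old labels. For a pair containing the mutated index $k$, the entry of $B$ changes sign. If the other root is kept, the inner product also changes sign and the pair keeps its order. If the other root is reflected, the inner product is unchanged, since $-v_k=r_kv_k$, and the pair reverses its order. So (S2) holds for these pairs, with the angle replaced by its supplement in the first case and unchanged in the second. For the remaining pair we have
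$$\begin{aligned}
\text{(a)}\quad& b'_{13}=b_{13}+b_{12}b_{23}=-(v_1,r_2v_3)=2\cos(\alpha-\gamma),\\
\text{(b)}\quad& b'_{23}=b_{23}+b_{12}b_{13}=-(r_1v_2,v_3)=2\cos(\beta-\alpha),\\
\text{(c)}\quad& b'_{23}=b_{23}=-(r_1v_2,r_1v_3)=2\cos\gamma .
\end{aligned}$$

(S3) The required values for the reflected roots are
$$\begin{aligned}
\partial(r_2v_3)&=-\sin\alpha+2\cos\gamma\,\sin(\alpha-\gamma)=\sin(\alpha-2\gamma),\\
\partial(r_1v_2)&=\sin(\alpha-\gamma)+2\cos\alpha\,\sin\gamma=\sin\beta,\\
\partial(r_1v_3)&=-\sin\alpha+2\cos\beta\,\sin\gamma=\sin(\gamma-\beta).
\end{aligned}$$
The values for the roots $\pm v_i$ are immediate.

(S4) The new first root is $v_1$ or $r_1v_2$, and the latter is positive because $\sin\beta>0$. The new last root is $v_3$ or the negative of a positive root. ∎

Thus **every seed of $\Gamma$ has a standard ordering in which $r_1r_2r_3$ is one fixed isometry $g$.** From now on, seeds of $\Gamma$ carry such an ordering.

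## 4. Seeds with parallel sides

Let $U=\{k\in\mathbb Z:1\le k<d/2,\ \gcd(k,d)=1\}$. Since $d\ge3$, we have $|U|=\varphi(d)/2$.

**Lemma 2.** *For each $k\in U$, some seed of $\Gamma$ has $\{\alpha,\gamma\}=\{0,k\pi/d\}$.*

*Proof.* Measure angles in units of $\pi/d$, modulo $d$. Call $(p,q)\in(\mathbb Z/d)^2$ *attained* if, up to order and a common sign, $(p,q,-p-q)$ are the angles of a seed of $\Gamma$. If $(p,q)$ is attained, then clearly so are $(q,p)$ and $(p,-p-q)$.

We claim that $(p,-q)$ is attained too. If $p,q$ correspond to the angles $\alpha,\gamma$, use row (a) or (a′). If one of them corresponds to $\beta$ and $\beta\ge\pi/2$, use row (b) or (b′). If $\beta<\pi/2$, row (c) permutes the angles cyclically, and repeating it reduces us to the first case.

Combining these moves, we may add any multiple of one coordinate to the other. Euclid's algorithm then leads to an attained pair $(m,0)$, and $m$ is a unit modulo $d$ by (S1). Since $k$ is also a unit, we can continue:
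$$(m,0)\longrightarrow(m,k)\longrightarrow(0,k).$$
The corresponding seed has angles $0$, $k\pi/d$ and $\pi-k\pi/d$ in some order. The last of these is obtuse, so it is $\beta$. ∎

**Lemma 3.** *There are constants $T\ne0$ and $c$ such that*
$$g(x,y)=(x+2T,\ c-y). \tag{2}$$
*Moreover, $T/\sin^2(k\pi/d)\in L$ for every $k\in U$.*

*Proof.* Let $k\in U$, put $\theta=k\pi/d$, and take a seed $S$ from Lemma 2.

Suppose first that $(\alpha,\gamma)=(\theta,0)$. Then $(v_2,v_3)=-2$, so $h=v_2+v_3$ is constant. It is nonzero because the $v_i$ form a basis. By (S3),
$$(\partial v_1,\partial v_2,\partial v_3)=(0,\ \sin\theta,\ -\sin\theta).$$
So $r_1$ is the reflection in a horizontal line, and $r_2r_3$ is the translation by $-2h\nabla v_2$. This gives (2) with $T=-h\sin\theta$. The number $T$ is determined by $g$, so it does not depend on $k$.

By row (a), the seed $\mu_2S$ has the same matrix as $S$ and has roots
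$$(v_1,\ v_3+2v_2,\ -v_2)=(v_1,\ v_2+h,\ v_3-h).$$
Hence $\mu_2S=S+t$ with $t=-h/\sin\theta=T/\sin^2\theta$. By (1), $t\in L$.

If $(\alpha,\gamma)=(0,\theta)$, the same computation with $h=v_1+v_2$ and row (a′) gives (2) with $T=-h\sin\theta$, and $\mu_2S=S-T/\sin^2\theta$. ∎

## 5. The quotient is finite

By (S1), only finitely many triples of angles occur. The angles determine the $x$-components of the unit vectors $\nabla v_i$ by (S3), and all their inner products by (S2). So they determine the $y$-components up to a common sign. Thus at most two triples of gradients occur for each triple of angles.

It now suffices to show that two seeds $S,S'\in\Gamma$ with the same ordered gradients lie in one $L$-orbit.

Let $P$ and $P'$ be the points where sides 1 and 3 meet in $S$ and in $S'$. They exist because $0<\beta<\pi$. Since the roots of a seed span $V$, the numbers $v_2(P)$ and $v_2'(P')$ are nonzero. Put
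$$\lambda=v_2'(P')/v_2(P),\qquad f(p)=P'+\lambda(p-P).$$
Then $v_i'\circ f=\lambda v_i$ for each $i$, since both functions have the same gradient and the same value at $P$. So the similarity $f$ maps the sides of $S$ to the corresponding sides of $S'$. Therefore
$$fgf^{-1}=r_1'r_2'r_3'=g .$$

Write $f(x,y)=(\lambda x+t,\ \lambda y+s)$ and compare $fg$ with $gf$ using (2). The first coordinates give $\lambda=1$, since $T\neq0$. The second coordinates then give $s=0$. The matrices of $S$ and $S'$ agree by (S2), so $S'=S+t$. By (1), $t\in L$.

Hence $\Gamma/L$ has finitely many vertices. Each vertex of $\Gamma$ has degree at most 3, so $\Gamma/L$ is finite.

## 6. The rank

Put $\zeta=e^{2\pi i/d}$.

**Upper bound.** Let $\alpha,\beta,\gamma$ be the angles of $S_0$. Identify the plane with $\mathbb C$ by a similarity so that $A=0$, $C=1$, and the triangle lies in the upper half-plane. The reflections of $S_0$ become
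$$r_1(z)=e^{2i\alpha}\bar z,\qquad r_2(z)=\bar z,\qquad r_3(z)=1+e^{-2i\gamma}(\bar z-1).$$
They lie in the group $W$ of all maps $z\mapsto\zeta^jz+a$ and $z\mapsto\zeta^j\bar z+a$ with $j\in\mathbb Z$ and $a\in\mathbb Z[\zeta]$. A mutation only conjugates reflections of a seed by one another. So the reflections of every seed of $\Gamma$ lie in $W$.

In this coordinate, translation by $(t,0)$ is $z\mapsto z+\kappa t$ for a fixed $\kappa\in\mathbb C^\times$. Put $\eta=e^{2i\alpha}\ne1$. The product of the first two reflections of $S_0+t$ is
$$z\longmapsto \eta z+(1-\eta)\kappa t .$$
For $t\in L$ this map lies in $W$. Hence $t\mapsto(1-\eta)\kappa t$ embeds $L$ in $\mathbb Z[\zeta]$, and $L$ is free abelian of finite rank.

The ratio of two nonzero elements of $L$ therefore lies in $\mathbb Q(\zeta)$, and it is real. The field $\mathbb Q(\zeta)\cap\mathbb R$ has degree $\varphi(d)/2$ over $\mathbb Q$. Thus $\operatorname{rk}L\le\varphi(d)/2$.

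**Lower bound.** Put $c_k=1/\sin^2(k\pi/d)$. By Lemma 3, $L$ contains $Tc_k$ for each of the $\varphi(d)/2$ elements $k\in U$. So the next lemma completes the proof of the Theorem.

**Lemma 4.** *The numbers $c_k$, $k\in U$, are linearly independent over $\mathbb Q$.*

*Proof.* Suppose that $\sum_{k\in U}a_kc_k=0$ with rational $a_k$, not all zero. Since $c_k=4/(2-\zeta^k-\zeta^{-k})$, the Galois group of $\mathbb Q(\zeta)$ permutes the $c_k$ transitively. After applying an automorphism and rescaling, we may assume that $a_1=1$ and $|a_k|\le1$ for all $k$.

We use Euler's formula $1/\sin^2u=\sum_{n\in\mathbb Z}(u+n\pi)^{-2}$. As $(k,n)$ runs through $U\times\mathbb Z$, the number $|k+nd|$ runs exactly once through the positive integers prime to $d$. Hence
$$0=\frac{\pi^2}{d^2}\sum_{k\in U}a_kc_k=\sum_{k\in U}\sum_{n\in\mathbb Z}\frac{a_k}{(k+nd)^2}\ \ge\ 1-\sum_{m\ge2}\frac1{m^2}\ >\ 0,$$
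a contradiction. ∎

## 7. Consequences

Nothing in this section is needed for the Theorem.

**7.1. Growth.** *The graph $\Gamma$ is quasi-isometric to $\mathbb Z^{\varphi(d)/2}$, and its ball of radius $n$ about $S_0$ has $\Theta(n^{\varphi(d)/2})$ vertices.*

Choose orbit representatives $S_0,\dots,S_{m-1}$ and give $L$ a word metric. Every vertex is uniquely of the form $S_i+t$, so $S_i+t\mapsto t$ is an $m$-to-one map onto $L$. It is Lipschitz because there are finitely many orbits of edges. The map $t\mapsto S_0+t$ is Lipschitz because $\Gamma$ is connected and $L$ is finitely generated. The two maps are inverse to each other up to bounded distance, which proves both claims.

**7.2. The group $L$ is the lattice of [FL].** That lattice is defined using all translations between seeds of $\Gamma$, so we check that these are horizontal. The condition "$b_{ij}=-(v_i,v_j)$ for $i<j$" fixes the relative order of any two non-orthogonal roots, and reflections in orthogonal roots commute. So all orderings satisfying this condition give the same product $r_1r_2r_3$. A translation between two seeds of $\Gamma$ preserves the condition and therefore commutes with $g$. By (2), it is horizontal.

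**7.3. The orbits.** *Every pair $\alpha,\gamma>0$ satisfying (S1) occurs in $\Gamma$. It accounts for at most two $L$-orbits, and for exactly two if $d$ is odd.*

Write $\alpha=a\pi/d$ and $\gamma=a'\pi/d$. Then $k=\gcd(a,a')$ lies in $U$. Rows (b) and (b′) replace one member of the pair of angles by the sum of the two, whenever this sum is at most $\pi/2$. Starting from the seed of Lemma 2 and running Euclid's algorithm backwards, we reach $(\alpha,\gamma)$. Section 5 gives at most two orbits.

Let $S\in\Gamma$ have $\alpha,\gamma>0$. We show that $gS\in\Gamma$. If $\beta\le\pi/2$, three applications of row (c) turn $S$ into $r_1r_2r_3S=gS$. Otherwise, repeated use of row (b) reduces to this case. These steps commute with $g$, because they mutate at roots with $\partial v>0$ and $g$ preserves $\partial v$.

The seeds $S$ and $gS$ have the same angles and different, mirror-image, triples of gradients. For odd $d$ there are no right angles, so the standard ordering is unique. Hence $S$ and $gS$ lie in different orbits.

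The same count holds for seeds with $\{\alpha,\gamma\}=\{0,\theta\}$. Mutation at the horizontal side matches them $L$-equivariantly with the seeds having $\alpha=\gamma=\theta$.

**7.4. A question of Felikson and Lampe.** Let $R\subseteq L$ be the subgroup generated by the translations $Tc_k$, $k\in U$, that come from seeds with parallel sides. It is asked in [FL, §6.1] whether $R=L$. By Section 6, $R$ has finite index in $L$. However, *$R\ne L$ for every $d\ge7$.*

Six applications of row (c) turn $S_0$ into $g^2S_0=S_0+4T$, so $4T\in L$. If $4T\in R$, then $4=\sum_{k\in U}a_kc_k$ with integers $a_k$. Galois invariance and Lemma 4 force all the $a_k$ to be equal. So $4$ is a positive integer multiple of $\sum_{k\in U}c_k$. This is impossible, because $c_1>1/\sin^2(\pi/6)=4$.
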